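# A universal formula linking site and bond percolation thresholds at large coordination number

Claude

*Autonomous unpublished manuscript*

*PA Classification Numbers:* 64.60 A, 64.60 C

**Abstract.** We prove that, at large coordination number, the bond threshold of a lattice fixes its site threshold to order $q^{-1/2}$, through a formula with no adjustable parameter. Anisotropic and non-Bravais lattices are included. For translation-invariant lattices we find the asymptotically largest thresholds in every dimension.

---

In Ref. 1, Galam and Mauger fitted the thresholds of many lattices to

$$p_c=p_0[(d-1)(q-1)]^{-a}d^{\,b},\tag{1}$$

where $d$ is the dimension and $q$ the coordination number. The exponent $b$ is $0$ for sites and $a$ for bonds. The constants $p_0$ and $a$ are fitted within each class of lattices.

Van der Marck [2] observed that the bcc and stacked triangular lattices share $d$ and $q$ but not their thresholds. In reply [3], Galam and Mauger introduced an effective $q$, to be read from one threshold and used to predict the other. This proposal is empirical. It was challenged numerically [4], and there are pairs of graphs whose site thresholds $p_s$ and bond thresholds $p_b$ come in opposite orders [5].

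The general rigorous bounds are $1/(q-1)\le p_b\le p_s\le1-(1-p_b)^{q-1}$ [6]. For spread-out lattices $qp_b\to1$ [7]. Easo and Hutchcroft [8] showed that this limit can fail on transitive graphs, and conjectured that $qp_b$ stays bounded. Hartarsky, Severo and Teixeira [9] recently proved the conjecture, with an unspecified constant. None of these results determines $p_s$ from $p_b$. We show that such a relation exists at large $q$, and we find it.

By a *lattice* of dimension $d\ge2$ we mean a connected, locally finite simple graph on which $\mathbb Z^d$ acts freely with finitely many orbits, the sites of a unit cell. We require that some group $\Gamma$ of automorphisms normalizing this action be transitive on sites. Neighbors need not be equivalent, and bonds may have any length. We consider two classes.

- **(I)** Translation-invariant lattices: all Cayley graphs of $\Gamma=\mathbb Z^d\times F$, with $F$ finite abelian. Here $d$ and $F$ may vary with $q$.
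- **(II)** All lattices of a fixed dimension with at most $Mq$ sites per unit cell, for a fixed $M$.

Let $\theta(\lambda)$ be the largest root of $\theta=1-e^{-\lambda\theta}$, and put $z_d=-\ln[1-p_b(\mathbb Z^d)]$.

**Theorem.** *As $q\to\infty$, uniformly over either class,*

$$q\,p_s^2=q\,p_b\;\theta(q\,p_b)^2+o(1).\tag{2}$$

*In class (I) at fixed $d$, the limit points of the two sides fill exactly the interval $[0,z_d]$.*

The theorem also gives the optimal constant in the bound of Ref. 9 for class (I) at large $q$. Namely, $\limsup qp_b$ is the root of $\lambda\theta(\lambda)^2=z_d$, and $\limsup\sqrt q\,p_s=\sqrt{z_d}$. Since $z_2=\ln2$ [10], these constants are $1.62\ldots$ and $0.83\ldots$ in two dimensions.

The proof asks whether the lattice splits into well-connected finite blocks with few bonds between them. If it does not, both sides of Eq. (2) tend to zero. If it does, both sides reduce to the critical point of one bond problem on the graph of blocks.

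We work along a sequence with $q\to\infty$ and pass to subsequences freely. We use two independent layers $\omega_1,\omega_2$, with fixed $\lambda>1$ and $0<\delta<1$.

- For bonds, their densities are $p=\lambda/q$ and $\delta/q$, and we put $\kappa=1$.
- For sites, both densities are $p=\delta/\sqrt q$, and we put $\kappa=1/p$.

We write $\partial A$ for the edge boundary of $A$, $v(n)$ for the volume of a ball of radius $n$, and $m=\lceil q^{0.1}\rceil$. The kernel of simple random walk is $P$, that of the lazy walk is $Q=(1+P)/2$, and $r(t)=Q^t(o,o)$. Even return probabilities decrease, so $P^s(x,y)\le2r(t)$ for $t$ even and $s\ge t$.

Paths will have length of order $T$, a small power of $q$. The notation $X\lesssim Y$ means $X\le CT^{C_0}Y$ with an absolute exponent $C_0$. We fix absolute constants $0<\alpha\ll\beta\ll1$. They are chosen so that the hidden factors are below $q^{\beta/10}$ when $T=O(q^\alpha)$, and below $q^{0.01}$ when $T=O(q^{7\beta})$.

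Four lemmas are needed.

**Lemma 1.** *A vertex-transitive periodic graph of dimension at least two has edge weights $w_0\ge0$, summing to at most $1$ at each site, such that*

$$w_0(\partial A)\ge c\,\ell^{-4/3}\min\{|A|,\ |A|^{1/3}v(\ell)^{2/3}\}\tag{3}$$

*for all finite $A$ and all $\ell\ge1$, with $c$ absolute. In particular $|\partial A|\ge c|A|^{1/3}$.*

*Proof.* Every transitive graph of superlinear growth satisfies $v(n)\ge cqn^2$ ([11], Corollary 7.1, as used in [9], Lemma 4.1). Applied to the graph joining sites at distance at most $\ell$, this gives $v(n\ell)\ge cn^2v(\ell)$.

Following Ref. 12, send from every site a uniformly random geodesic to a uniform site within distance $R$. Let $f_R(e)$ be the mean number of these paths through $e$. Periodic graphs are amenable, so the mass-transport principle applies [13]. It bounds the sum of $f_R$ at a site by $2R$. If $v(R)\ge2|A|$, then $f_R(\partial A)\ge|A|/2$.

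Take $w_0=\sum_{j\ge0}(j+2)^{-2}2^{-j-1}f_{2^j}$, and let $R$ be the first power of two with $v(R)\ge2|A|$. Then $w_0(\partial A)\ge c|A|R^{-4/3}$, while $R\le C\ell\max\{1,\sqrt{|A|/v(\ell)}\}$. ∎

**Lemma 2.** *Partition an infinite, connected, locally finite graph with edge weights at least $1/q$ into finite parts. Suppose that every nonempty finite union $A$ of parts has boundary weight at least $\max\{\psi,c|A|^{1/3}\}$, where $1\le\psi\le q^{300}$. Let $\pi$ range over the minimal cuts separating a fixed part from infinity in the graph of parts, and let $\|\pi\|$ be the weight of $\pi$. If $\psi/(D\ln^2q)\to\infty$, then $\sum_\pi e^{-\|\pi\|/D}\to0$.*

*Proof.* We use Karger's contraction [14], in the smallest-first form presented in Ref. 9. Take the fixed part as one terminal, and merge everything outside a large finite set into a second terminal. Repeatedly choose a non-terminal piece with fewest sites. Contract one of its boundary edges, picked with probability proportional to its weight. The process ends with a random minimal cut.

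Fix $\pi$, and suppose that no edge of $\pi$ has yet been contracted. Let the chosen piece have boundary weight $W$, of which $W_\pi$ lies in $\pi$. Both sides of $\pi$ are connected, so $W-W_\pi\ge1/q$. Treating $W_\pi\le W/2$ and $W_\pi>W/2$ separately, we find that the step avoids $\pi$ with probability

$$1-W_\pi/W\ge e^{-2W_\pi\varphi(W)},\qquad\varphi(W)=\ln(eqW)/W.$$

A chosen piece at least doubles or joins a terminal. Each site is therefore chosen at most once in each dyadic range of sizes. Since $\varphi$ decreases, the output is $\pi$ with probability at least

$$\exp\Big[-4\|\pi\|\sum_{k\ge0}\varphi\big(\max\{\psi,c2^{k/3}\}\big)\Big]\ge\exp[-C\|\pi\|\ln^2q/\psi].$$

These probabilities sum to at most one, and $\|\pi\|\ge\psi$. ∎

We shall find open paths by Janson's inequality [15]. Call a finite set of independent variables, all required to be open, a *witness*. For a measure $\nu$ of total mass $|\nu|$ on finitely many witnesses,

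$$\Pr(\text{no witness is open})\le e^{-|\nu|/2D},\qquad D=\max_\gamma\sum_{\gamma':\,\gamma'\cap\gamma\ne\emptyset}\frac{\nu(\gamma')}{\Pr(\gamma\cap\gamma'\text{ open})}.\tag{4}$$

This is the usual inequality, with each $\gamma$ repeated in proportion to $\nu(\gamma)/\Pr(\gamma\text{ open})$.

The *elements* of a path are its edges in the bond problem and its interior sites in the site problem. Suppose that $q^c\le T\le q^{0.01}$, and put

$$\rho=\max\Big\{q^{-200},\ \sup_{t\ge T/6000}\sup_{x,y}P^t(x,y)\Big\}.$$

Fix a self-avoiding path $\gamma$ with at most $3T$ edges. For $T/4\le s\le T$, define

$$O_s(x,y)=\sum_{\gamma'}q^{-s}p^{-|\gamma\cap\gamma'|}.$$

The sum is over self-avoiding $s$-step paths from $x$ to $y$ that share an element with $\gamma$, and $|\gamma\cap\gamma'|$ counts the shared elements. Let $g(x)=q^{-1/2}$ for sites, and $g(x)=q^{-1/2}+\mathbf 1\{x\in\gamma\}$ for bonds.

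**Lemma 3.** *On a transitive graph, finite or infinite, there is a function $h\ge0$ with $\sum_xh(x)\lesssim1$ and $\kappa h\lesssim g$, such that*

$$O_s(x,y)\lesssim\kappa h(x)h(y),\qquad O_s(x,y)\lesssim\rho\,[g(x)+g(y)].\tag{5}$$

*Proof.* Let $h(x)=\sum_tP^t(x,\gamma)$, with $0\le t\le T$ for bonds and $1\le t\le T$ for sites. Its two properties hold because $P$ is symmetric and $P^t\le1/q$ for $t\ge1$.

Cut $\gamma'$ into $n\ge1$ contacts with $\gamma$ and $n+1$ stretches. For sites, a contact is a shared interior site and has weight $1/p$. For bonds, it is a maximal run of shared edges. A run follows $\gamma$ in one direction, and a run of $k$ edges has weight $(pq)^{-k}$. In both cases the contacts beginning at a given site have total weight $O(\kappa)$.

A stretch between two contacts has at least one edge, so its total weight between given sites is at most $T/q$. Each contact after the first thus costs a factor $O(T^2\kappa/q)\le q^{-1/3}$. The first and last stretches contribute $h(x)$ and $h(y)$. This proves the first bound.

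The terms with $n>700$, or with a run of at least $T/6000$ edges, total less than $q^{-201}$. In every other term some stretch has at least $T/6000$ edges, and hence weight at most $\rho$. Use this bound in place of $h(x)$, $h(y)$ or $T/q$, according to the position of that stretch. The second bound follows. ∎

A *bridge* from $x$ to $y\ne x$ is a $T$-step lazy walk conditioned to end at $y$, with its pauses deleted. Suppose that $Q^T(x,y)\gtrsim\rho$, and let $Z$ be a set of at most $\sqrt q$ sites. Then

$$\Pr(\text{the bridge is self-avoiding, has length}\ge T/4,\text{ and has no interior site in }Z)=1-o(1).\tag{6}$$

Indeed, lengths below $T/4$ have unconditioned probability $e^{-cT}$. For length $s\ge T/4$, a loop of length $k$ at a given time has weight $P^k(o,o)P^{s-k}(x,y)\le\rho/q$. A visit to a given site at a given interior time also has weight at most $\rho/q$.

Put $\Phi(A)=|\partial A|+q^{1-3\beta}|A|$. We say that the lattice *has blocks* if $\Phi(A)<2q^{2-2\beta}$ for some finite $A$ with $|A|\ge q/3$.

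**Lemma 4.** *If the lattice has blocks, its sites split into sets $B$, permuted by every automorphism, with $(1-o(1))q\le|B|\le2q^{1+\beta}$. Each $B$ induces a transitive graph of degree $(1-o(1))q$. Every $A\subset B$ with $|A|\le|B|/2$ sends at least $q^{1-3\beta}|A|$ edges to $B\setminus A$.*

*Proof.* This is the atom argument of Mader and Watkins [16]. Let $B$ be a smallest minimizer of $\Phi$ among sets of size at least $q/3$. The size bounds follow from the definition and from $|\partial B|\ge|B|(q-|B|)$.

Suppose that an image $B'\ne B$ meets $B$. If $|B\cap B'|\ge q/3$, the inequality $\Phi(B\cap B')+\Phi(B\cup B')\le2\Phi(B)$ gives a smaller minimizer. Otherwise both differences have at least $q/3$ sites, and $\Phi(B\setminus B')+\Phi(B'\setminus B)<2\Phi(B)$. Both cases are impossible, so the images of $B$ form a partition.

The stabilizer of $B$ is then transitive on $B$. Each site of $B$ has the same number $k=|\partial B|/|B|=o(q)$ of outside neighbors. For $q/3\le|A|\le|B|/2$, the inequality $\Phi(A)\ge\Phi(B)$ gives at least $(k+q^{1-3\beta})|B\setminus A|$ edges from $A$ to $B\setminus A$. For smaller $A$ there are at least $(2q/3-k)|A|$. ∎

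We first treat lattices without blocks.

**Proposition 5.** *On a lattice without blocks and with $q$ large, $\omega_1\cup\omega_2$ percolates in both problems. Hence $qp_b\to1$ and $qp_s^2\to0$.*

*Proof.* Suppose that all clusters are finite. Put $t^*=2\lceil q^\alpha\rceil$. There are two cases, according to how fast the random walk spreads.

*Fast spreading: $r(t^*)\le q^{-200}$.* Take $T=6000t^*$, so that $\rho\le2q^{-200}$. Call an $\omega_1$-cluster *huge* if it has at least $N=q^{180}$ sites. We claim that, for every finite $S$,

$$\Pr(\text{no huge cluster is within distance 1 of }S)\le\exp(-|S|q^{-0.6}).\tag{7}$$

Mark each ordered pair $(x,y)$ with $x\in S$ independently with probability $q^{-183}$. A witness is a self-avoiding $T$-step path from some $x\in S$ to some $y$, with its elements in $\omega_1$, together with the mark of $(x,y)$. Give each witness mass $q^{-T}$, so that $|\nu|\ge|S|/2$.

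By Eq. (5), witnesses with a different mark contribute $\lesssim\kappa$ to $D$. Those with the same mark contribute $\lesssim q^{183}\rho\le1$. So the probability of no open witness is at most $\exp(-|S|q^{-0.55})$.

On the event in Eq. (7), each $x$ reaches at most $q^2N$ endpoints. The conditional probability of no open witness is then at least $e^{-2|S|/q}$. This proves the claim.

Choose a maximal set of centers at mutual distance at least $3$, and assign each site to a nearest center. The resulting *regions* have between $q$ and $q^2+1$ sites, and diameter at most $4$. A region is *defective* if no huge cluster lies within distance $1$ of it. Form a graph $G^+$ by giving the lattice edges weight $1$ and adding an edge of weight $q^2$ for every pair of sites in a common region.

A lazy walk started in a set $A$ with $|A|\le q^{200}/2$ is outside $A$ at time $t^*$ with probability at least $1/2$. Hence $|\partial A|\ge q|A|/2t^*$. Larger sets have $|\partial A|\ge q^2$ by Lemma 1. Every nonempty finite set either splits a region or has at least $q$ sites. So Lemma 2 applies to $G^+$, with single sites as parts and $\psi\gtrsim q^2$.

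Consider a minimal cut $\pi$ of $G^+$. Suppose that at least $\|\pi\|/2$ of its lattice edges touch defective regions. Among the at most $2\|\pi\|$ regions touched by lattice edges of $\pi$, there is then a defective family with at least $\|\pi\|/2q$ sites. Summing Eq. (7) over families bounds the probability of this by

$$e^{-\|\pi\|q^{-1.6}/4}\big(1+e^{-q^{0.4}/2}\big)^{2\|\pi\|}\le e^{-\|\pi\|q^{-1.7}}.$$

By Lemma 2, with probability $1-o(1)$ this happens for no minimal cut around the origin. Fix such an $\omega_1$.

We now enlarge the huge clusters to a partition into *groups*. For each non-defective region, choose a huge cluster within distance $1$, one that meets the region if possible. Add to it the sites of the region that lie in no huge cluster. Then take the defective regions in order of their distance, in the graph of regions, from the non-defective ones. Add each, whole, to the group of a neighboring site in a closer region.

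The groups are connected in $G^+$. They are also almost surely finite. An infinite group would require, for arbitrarily large $n$, a ball of radius $n-1$ meeting only defective regions and centered within distance $6n$ of the origin. By Eq. (7) and $v(n)\ge cqn^2$, these events have summable probabilities.

Lemma 2 applies to the groups with $\psi=cN^{1/3}=cq^{60}$. A minimal cut $\pi$ between groups is a minimal cut of $G^+$, and it splits no defective region. So at least half its weight lies on pairs of sites in non-defective regions. There are at least $\|\pi\|/2q^2$ such pairs.

For each pair, the two corresponding huge clusters are joined by a nearby lattice path of at most $14$ edges. A greedy choice gives $\|\pi\|q^{-34}$ disjoint such paths. Each is open in $\omega_2$ with probability at least $q^{-15}$. The probability that none is open is at most $\exp(-\|\pi\|q^{-49})$, and by Lemma 2 the sum over $\pi$ tends to zero.

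However, only finitely many groups have their huge cluster connected to that of the origin's group. Their outer boundary contains a minimal cut around the origin for which no such path is open. This is a contradiction.

*Slow spreading: $r(t^*)>q^{-200}$.* Consider the times $2\lceil q^{\alpha/2}\rceil\lceil\ln q\rceil^j$ below $t^*$. There are at least $\alpha\ln q/(3\ln\ln q)$ of them. Some consecutive pair $T_0<T$ therefore satisfies

$$r(T_0)/r(T)\le(\ln q)^{O(1/\alpha)}\le T.$$

Put $V=1/r(T)$. Then $q/2\le V\le q^{200}$, $V\le v(T)$ and $\rho\lesssim1/V$.

The formula $\Delta(x,y)^2=2-2VQ^T(x,y)$ defines a pseudometric, namely the distance between the normalized vectors $Q^{T/2}(x,\cdot)$. The spectrum of $Q$ lies in $[0,1]$, so $r$ is log-convex. Hence

$$\sum_yQ^i(x,y)\Delta(x,y)^2=2-2r(T+i)/r(T)=O(i\ln\ln q/T).\tag{8}$$

With $i=T_0$, this shows that a $\Delta$-ball of radius $1/20$ carries half of $Q^{T_0}(x,\cdot)$. It thus has at least $1/2r(T_0)\ge\max\{q/4,V/2T\}$ sites. With $i=1$, it shows that all but $o(q)$ of the edges at a site are *short*, meaning $\Delta\le T^{-1/3}$.

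Choose a maximal set of centers at mutual $\Delta$-distance greater than $1/5$, and assign each site to a nearest center. Each resulting *domain* $U_i$ contains the ball of radius $1/10$ about its center. Any $x,y\in U_i$ satisfy $Q^T(x,y)\ge1/2V$, so $|U_i|\le2V$.

Give the edges the weights $w=w_0+q^{3\beta-1}$. They are at most $2$, and they sum to at most $\mu=2q^{3\beta}$ at each site. Let $A$ be a nonempty finite union of domains.

- If $|A|\ge q^{1+\beta}$, Eq. (3) with $\ell=1$ gives $w(\partial A)\ge cq^{1+\beta/3}$.
- If $|A|<q^{1+\beta}$, then $|\partial A|\ge q^{2-2\beta}$, so $w(\partial A)\ge q^{1+\beta}$. This uses the absence of blocks when $|A|\ge q/3$, and is immediate when $q/4\le|A|<q/3$.
- In both cases, Eq. (3) with $\ell=T$ gives $w(\partial A)\gtrsim V$.

So Lemma 2 applies to the domains with

$$\psi\gtrsim q^{1+\beta/3}+V.\tag{9}$$

In each domain we search for a *core* $Y_i$, a set of $m$ sites in one $\omega_1$-cluster. Searches start within $\Delta$-distance $1/20$ of the center.

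For bonds, explore breadth first along short edges. Stop at depth $\ln^2q$ or as soon as $m$ sites are found. Make up to $m$ attempts from fresh starting sites, avoiding the sites found earlier. The set $X_i$ of all sites found has at most $m^2$ members. Each attempt dominates, until it stops, a branching process of mean $\lambda-o(1)$, and so succeeds with probability at least $c$.

For sites, find an open starting site and $m$ open neighbors along short edges. Let $X_i=Y_i$ consist of these neighbors.

In both problems the search stays in $U_i$. The searches are therefore independent, and each fails with probability at most $e^{-cm}$.

Since clusters are finite, some minimal cut $\pi$ around a fixed domain satisfies the event $E_\pi$ that no two domains adjacent across $\pi$ have connected cores. We bound $\Pr(E_\pi)$ for fixed $\pi$.

A domain carries weight at most $2V\mu$. Apply the exponential Markov inequality with parameter $cm/4V\mu$. It shows that the edges of $\pi$ touching coreless domains carry half its weight with probability at most

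$$\exp(-c'm\|\pi\|/V\mu).\tag{10}$$

Otherwise, define $\nu$ as follows. Choose an edge $xx'$ of $\pi$ between domains $U_i,U_j$ that have cores, with mass $w(xx')$. Choose $y\in Y_i$ and $y'\in Y_j$ uniformly, and bridges from $x$ to $y$ and from $x'$ to $y'$. Keep the resulting path from $y$ to $y'$ if it is self-avoiding, and if both bridges have length at least $T/4$ and no interior site in $X_i\cup X_j$. By Eq. (6), $|\nu|\ge\|\pi\|/3$.

For sites, the witness asks that the interior of this path be open in $\omega_2$. For bonds, it asks that the five edges meeting $y,x,x',y'$ be open in $\omega_2$, and the others in $\omega_1$. These five edges change overlap factors by at most a constant.

To estimate $D$, fix a witness $\gamma$. By the second bound in Eq. (5), the mean overlap factor of a bridge with $\gamma$ is $\lesssim1$. By the first bound, the part due to bridges from $x$ that do share an element with $\gamma$ is $\lesssim Vh(x)/m$. Here we used that the mean of $g$ over a core is $\lesssim1/m$. Summed over $x$, these terms contribute $\lesssim\mu V/m$.

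The remaining terms share an element at the middle edge $xx'$. They contribute $\lesssim1/p$ for bonds, and $\lesssim p^{-2}+\mu/p$ for sites. Altogether,

$$D\lesssim q+\mu V/m.\tag{11}$$

Conditioning on every search could block too many witnesses, so we condition on only a few. Let $I$ contain each domain independently with probability $1/10T$. Restrict $\nu$ to the witnesses whose two domains belong to $I$ and which avoid $X_l$ for every other $l\in I$. Call this restriction $\nu_I$.

A witness meets at most $2T$ other sets $X_l$, since these sets are disjoint. So when $|\nu|\ge\|\pi\|/3$, the mean of $|\nu_I|$ over $I$ is at least $2\eta\|\pi\|$, where $\eta=10^{-3}T^{-2}$. Since $|\nu_I|\le\|\pi\|$, we have $|\nu_I|\ge\eta\|\pi\|$ with probability at least $\eta$.

For fixed $I$, the measure $\nu_I$ is determined by the searches in $I$. These searches reveal none of the variables used by its witnesses. Eq. (4) therefore gives

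$$\Pr(E_\pi,\ |\nu|\ge\|\pi\|/3)\le\eta^{-1}e^{-\eta\|\pi\|/2D}.$$

Combining this with Eqs. (9)–(11), we obtain $\Pr(E_\pi)\le e^{-\|\pi\|/D'}$ with $\psi/D'\gtrsim q^{\beta/3}$. Lemma 2 gives $\sum_\pi\Pr(E_\pi)\to0$, again a contradiction. ∎

We turn to lattices with blocks. Let $H$ be the graph of blocks, and give its edge $BB'$ the weight

$$J(B,B')=\frac{\text{number of bonds between }B\text{ and }B'}{q}.$$

Our two classes enter only through the following facts, in which $c_0$ depends only on the class.

- **(a)** Under the stabilizer of $B$ in $\Gamma$, each neighboring block has at most $c_0$ images.
- **(b)** At most $c_0$ orbits of edges of $H$ form a subgraph whose components are periodic of dimension at least two.

In class (I), the blocks are cosets of a finite subgroup. So (a) is immediate, and two independent generators give (b).

In class (II), the blocks fall into at most $2M$ translation classes. The stabilizer of $B$ preserves distances from $B$, so it acts on $\mathbb Z^d$ through a finite subgroup of $GL_d(\mathbb Z)$. The order of such a subgroup is bounded in terms of $d$. An element of the kernel of this action cannot map $B'$ to a different translate of $B'$, because its powers would move $B'$ arbitrarily far from $B$. This proves (a). For (b), take a spanning tree of $H/\mathbb Z^d$ and two further edges whose cycles have independent translation vectors.

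If a site of $B$ has $k$ neighbors in $B'$, then (a) and transitivity give $qJ(B,B')\ge k|B|/c_0$. In particular $J\ge c>0$ on all edges of $H$. By König's edge-coloring theorem, we may also retain at most $\ln q$ matchings between $B$ and $B'$ whose weight $J'$ is at least $\min\{J,c\ln q\}$.

*The giant cluster of a block.* Use only the variables inside $B$. By Lemma 4 and Cheeger's inequality, the lazy walk in $B$ has spectral gap at least $cq^{-6\beta}$. With $T=\lceil q^{7\beta}\rceil$, we get $Q^T(x,y)\ge1/2|B|$ and $\rho\lesssim1/|B|$. So Eqs. (5) and (6) apply in $B$, with its own degree in place of $q$.

For bonds, call a site *large* if its $\omega_1$-cluster has at least $m$ sites, and assign it that cluster. Since $m^2=o(q)$, explorations of this size can be coupled to independent Poisson branching processes. One given site is therefore large with probability $\theta(\lambda)+o(1)$, and two given sites with probability $\theta(\lambda)^2+o(1)$.

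For sites, call a site large if it has an $\omega_1$-open neighbor, which happens with probability $1-o(1)$. Assign it the cluster of a uniformly chosen such neighbor.

The probability that two given sites are large and have assigned clusters not joined in $\omega_1\cup\omega_2$ is $o(1)$. For bonds, explore until $m$ sites of each cluster are found. If the two sets are disjoint, use bridges between uniform members of them, avoiding both sets, with end edges in $\omega_2$. Then $|\nu|=1-o(1)$ and $D\lesssim1/m$. For sites, use bridges in $\omega_2$ between the two chosen neighbors, for which $D\lesssim q^{-1/2}$. Eq. (4) proves the assertion in both cases.

Let the *giant* be the cluster of $\omega_1\cup\omega_2$ in $B$ to which most large sites are assigned, with ties broken at random. Call these sites *attached*. Counting pairs shows that the mean number of large unattached sites is $o(|B|)$. By transitivity, each given site is large but unattached with probability $o(1)$.

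*Joining the giants.* Fix a subgraph of $H$ of bounded degree, and consider the retained bonds over its edges.

For bonds, put $z=\lambda\theta(\lambda)^2$. Call a retained bond *normal* if both its ends are attached. Let the *environment* consist of all variables inside blocks.

For sites, fix any $z>0$ and add a third layer of density $\sqrt{z/q}$. Generate it by marking sites with probability $q^{-1/4}$, and then opening marked sites with probability $\sqrt z\,q^{-1/4}$. A retained bond is normal if its ends are attached and marked, and it shares no end with another retained bond whose ends are both marked. The environment consists of $\omega_1$, $\omega_2$, the choices above and the marks.

Given the environment, normal bonds are open independently. The probability is $\lambda/q$ in the bond problem and $z/\sqrt q$ in the site problem. An open normal bond joins two giants.

With probability $1-o(1)$, the number of normal bonds between $B$ and $B'$ is $(1+o(1))\theta^2qJ'$ in the bond problem and $(1+o(1))\sqrt q\,J'$ in the site problem. To see this, apply Chebyshev's inequality to the bonds with two large ends, or with two marked ends. Then apply Markov's inequality to those discarded, whose expected fraction is $o(1)$. When the count is right, the two giants are joined with conditional probability

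$$1-\exp[-(1+o(1))\,zJ']\tag{12}$$

*in both problems*. This coincidence is the source of Eq. (2).

The events that the counts are right have bounded range of dependence. By Ref. 17, such events on a graph of bounded degree, with probabilities $1-o(1)$, dominate independent events with probabilities $1-o(1)$.

Let $\sigma$ be the least boundary weight of a nonempty finite set in $H$. Along a subsequence, $\sigma$ either diverges or stays bounded.

*The case $\sigma\to\infty$.* We use Theorem 1.1 of Ref. 9. Let $\psi(n)$ be the least boundary weight of a set with between $n$ and $2n$ vertices in an infinite weighted graph. That theorem states that if $\sum_k1/\psi(2^k)<1/625$, then opening each edge with probability $1-e^{-\text{weight}}$ gives percolation.

Fix a large $L$. Start from the orbits in (b), and add orbits until the degree reaches $L^4$ or all of $H$ is used. By (a), the resulting subgraph has bounded degree. Give it the weights $\min\{J,L\}$.

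By Lemma 1, every finite set $A$ has boundary weight at least $c|A|^{1/3}$. If $|A|<L^3$, the boundary weight is also at least $cL$, either because the degree is at least $L^4$ or because $\sigma\ge L$. Hence $\sum_k1/\psi(2^k)\le C\ln L/L$.

By Eq. (12) and Ref. 17, connections between giants dominate independent percolation with the weights $(z/2)\min\{J,L\}$. For every $z>0$, this percolates once $L$ is large. Since $z$, $\delta$ and $\lambda-1$ can be taken arbitrarily small, $qp_b\to1$ and $qp_s^2\to0$.

*The case of bounded $\sigma$.* A set attaining $\sigma$ has bounded size, by Lemma 1. Since $J\ge c$, the degree of $H$ is then bounded. Also $|B|=O(q)$, because $qJ\ge|B|/c_0$.

Pass to a subsequence along which the weights at a block converge in $[c,\infty]$. Call an edge *heavy* if its weight diverges. No heavy edge leaves a set attaining $\sigma$, so heavy edges join the blocks into *superblocks* of bounded size.

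The graph $\hat H$ of superblocks has bounded degree, and its weights $\hat J$ lie between two positive constants. By transitivity, each site has $O(1)$ bonds leaving its superblock. Let $z_c$ be the critical value of $z$ when edges of $\hat H$ are open with probability $1-e^{-z\hat J}$. It is bounded below by a branching comparison, and above by Lemma 1 and Ref. 9. We may assume that $z_c\to z_*\in(0,\infty)$.

Suppose that $z>z_*$. Add the normal bonds over heavy edges to the environment. By Eq. (12), all giants in a superblock are joined with probability $1-o(1)$. Over the other edges $J'=J$ for large $q$. By Ref. 17, each edge of $\hat H$ may then be treated as independently open with probability at least

$$(1-o(1))\big(1-e^{-(z-o(1))\hat J}\big).$$

Since $\hat J$ is bounded above and below, this exceeds $1-e^{-z'\hat J}$ for a fixed $z'>z_*$. The lattice percolates. Letting $\delta\to0$ gives

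$$\limsup qp_s^2\le z_*,\qquad\limsup\,qp_b\,\theta(qp_b)^2\le z_*.$$

Now suppose that $z<z_*$. Use a single layer, of density $\lambda/q$ with $\lambda\theta(\lambda)^2=z$ for bonds, or $\sqrt{z/q}$ for sites. Call a bond *outer* if it joins two superblocks.

For bonds, define large sites using clusters inside superblocks. Call an outer bond normal if both its ends are large. A superblock is *exceptional* if one of its clusters with fewer than $m$ sites meets two open outer bonds. This has probability $O(q\cdot m\cdot q^{-2})=o(1)$.

For sites, use the marks as before. Call an outer bond normal if its ends are marked and it shares no end with another outer bond having two marked ends. A superblock is exceptional if it meets an outer bond that has two open ends and is not normal. This has probability $O(q\cdot q^{-1}\cdot q^{-1/4})=o(1)$.

Let the environment consist of everything except the states of normal bonds, or, in the site problem, of their marked ends. It determines which superblocks are exceptional. Given the environment, normal bonds are independent, and their counts are as above.

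Declare an edge of $\hat H$ open if it carries an open normal bond, touches an exceptional superblock, or has an atypical count. The last two conditions have probability $o(1)$ and bounded range of dependence. By Ref. 17, the declared edges are dominated by independent ones with probability

$$o(1)+1-e^{-(z+o(1))\hat J}\le1-e^{-z'\hat J}$$

for a fixed $z'<z_*$. So they do not percolate.

An infinite self-avoiding open path in the lattice uses infinitely many outer bonds. Each of them after the first is normal or touches an exceptional superblock. Such a path would give an infinite cluster of declared edges, so none exists.

The function $\lambda\theta(\lambda)^2$ increases continuously from $0$ to $\infty$ on $[1,\infty)$. We conclude that

$$qp_s^2\to z_*,\qquad qp_b\,\theta(qp_b)^2\to z_*.\tag{13}$$

Every sequence of lattices has a subsequence covered by Proposition 5 or by one of the last two cases. This proves Eq. (2).

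It remains to find the possible limits in class (I). There every edge of $\hat H$ has weight at least $|B|/q\ge1-o(1)$, and $d$ independent generators span a copy of $\mathbb Z^d$ in $\hat H$. Hence $z_*\le z_d$.

Conversely, take $\mathbb Z^d\times\mathbb Z_n$, generated by the unit vectors of $\mathbb Z^d$ and by $\pm1,\dots,\pm j$ in $\mathbb Z_n$, with $n/2j\to t\ge1$. The copies of $\mathbb Z_n$ have all the properties in Lemma 4. The graph $\hat H$ is $\mathbb Z^d$ with weights tending to $t$, so Eq. (13) gives $z_*=z_d/t$. These values fill $(0,z_d]$, and the set of limit points is closed. The theorem is proved. ∎

The result can now be compared with Eq. (1). For the two classes whose constants are quoted in Ref. 3, eliminating the effective $q$ gives $p_s\propto p_b^{0.522}$ and $p_s\propto p_b^{0.659}$. The lattices just constructed have $p_b$ of order $1/q$ and $p_s$ of order $q^{-1/2}$, so no effective $q$ fits both thresholds. On the other hand, $z_d\sim1/2d$ in high dimension [10]. The largest site threshold in class (I) then behaves as $(2dq)^{-1/2}$, with $q\to\infty$ taken first. The form of Eq. (1) thus survives as an upper envelope, with $a=1/2$.

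Eq. (2) has its own limits of validity. It is asymptotic, and says nothing about a particular lattice with $q=8$ or $12$. When $qp_b\to1$, it states only that $p_s=o(q^{-1/2})$. This is what happens for lattices with $o(q)$ sites per unit cell, which cannot have blocks. Proposition 5 holds for all lattices. With blocks, however, we have not proved Eq. (2) outside classes (I) and (II), where a block may have many weakly attached neighbors.

The close-packed lattices discussed in Ref. 3 give an illustration. Take a fixed lattice $\mathcal L$, replace each site by $n$ mutually adjacent sites, and replace each bond by the $n$ bonds between corresponding copies. The result belongs to class (II). Its graph of blocks is $\mathcal L$, with weights tending to $1$. By Eq. (13), both sides of Eq. (2) tend to $-\ln[1-p_b(\mathcal L)]$. The decorated hcp and fcc lattices therefore have asymptotically equal site thresholds, and asymptotically equal bond thresholds, exactly when $p_b(\text{hcp})=p_b(\text{fcc})$. Whether that equality holds is not decided here.

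### Acknowledgments.

The idea that weakly joined dense sets raise $qp_b$ above $1$ comes from the example in Ref. 8. Ref. 9 is the closest earlier work. Lemmas 1, 2 and 4 adapt the arguments cited in their proofs. The marks used for Eq. (7) are a form of ghost field, and the second layer is the usual sprinkling [18].
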